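\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator\R{R}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\psh{psh}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ent{Ent}
\DeclareMathOperator\Rea{Re}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tw}{\tilde\omega}
\newcommand{\tg}{\tilde g}
\newcommand{\tD}{\tilde\Delta}

\begin{document}

\title[Constant Chern scalar curvature on Hermitian manifolds]{Estimates for metrics of constant Chern scalar curvature on arbitrary compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Chen--Cheng estimates to constant Chern scalar curvature metrics on any compact Hermitian manifold, removing the assumption $\partial\bar\partial\omega=\partial\bar\partial\omega^2=0$ from a theorem of Shen. The estimates are conditional on a bound for the entropy if the manifold has positive lower Monge--Amp\`ere volume, and for a higher entropy in general. In Shen's setting we show that a bound on the potential, or on its energy, is already sufficient.
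\end{abstract}
\maketitle

\section{Introduction}

The search for a metric of constant scalar curvature in a given K\"ahler class goes back to Calabi \cite{calabi}. In the K\"ahler--Einstein case it reduces to a complex Monge--Amp\`ere equation, for which the basic estimates are those of Aubin \cite{aubin} and Yau \cite{yau}. The general equation is of fourth order. Chen--Cheng \cite{cc1} proved that all derivatives of its solutions are controlled by the entropy, and deduced existence from properness of the K-energy \cite{cc2}. Their estimates also apply when the scalar curvature is only bounded, and have been extended to integral bounds on it \cite{ls}.

Now let $(X,\omega)$ be a compact connected Hermitian manifold of complex dimension $n$. Throughout the paper,
\[
\tw=\omega+\ddb\varphi>0,\qquad \sup_X\varphi=0,\qquad F=\log\frac{\tw^n}{\omega^n},
\]
with $\varphi$ smooth. The Chern scalar curvature $\R(\tw)$ is given by
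\begin{equation}\label{eq}
\tD F=-\R(\tw)+\tr_{\tw}\Ric(\omega),
\end{equation}
where $\tD$ is the Chern Laplacian of $\tw$. Shen \cite{shen} proved that if $\R(\tw)$ is constant and
\begin{equation}\label{closed}
\partial\bar\partial\omega=0,\qquad \partial\bar\partial\omega^2=0,
\end{equation}
then an upper bound for the entropy $\Ent(\tw,\omega)=\int_XF\,\tw^n$ bounds $\varphi$ in every $C^k$. Metrics of bounded Chern scalar curvature are treated in \cite{shen2}, again assuming \eqref{closed}. This assumption is restrictive, and it is not preserved by small perturbations of $\omega$, even on a K\"ahler manifold.

\begin{question}
Do the estimates hold for an arbitrary Hermitian metric $\omega$?
\end{question}

To state our answer, we set
\[
\Ent_p(\tw,\omega)=\int_X\max(F,0)^p\,\tw^n,\qquad v_-(\omega)=\inf_\psi\int_X(\omega+\ddb\psi)^n,
\]
where $\psi$ runs over smooth functions with $\omega+\ddb\psi>0$. An upper bound for $\Ent_1$ is equivalent to one for $\Ent$.

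\begin{thm}\label{main}
Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$, and let $p>0$. Assume that either $v_-(\omega)>0$ or $p>n$. If $\tw$ has constant Chern scalar curvature, then for every $k$,
\begin{equation}\label{concl}
\tw\ge C^{-1}\omega,\qquad \|\varphi\|_{C^k(X,\omega)}\le C,
\end{equation}
where $C$ depends only on $(X,\omega)$, $k$, $p$ and an upper bound for $\Ent_p(\tw,\omega)$.
\end{thm}

Guedj--Lu \cite[Theorem A]{gl} showed that the condition $v_-(\omega)>0$ is independent of $\omega$ and is a bimeromorphic invariant of $X$. Under \eqref{closed} we have $v_-(\omega)=\int_X\omega^n$, so Theorem \ref{main} contains the theorem of \cite{shen}. It also shows that the ordinary entropy suffices for \emph{every} Hermitian metric on a manifold bimeromorphic to one admitting a solution of \eqref{closed}. This covers the Fujiki class and, by \cite{gauduchon}, all surfaces.

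We do not know whether the ordinary entropy suffices when $v_-(\omega)=0$; there we need $p>n$. We know of no example with $v_-(\omega)=0$, although Xia--Zhang \cite{xz} have shown that the corresponding supremum can be infinite. The quantity $v_-$ enters only in the $C^0$ estimate. Some hypothesis on $\tw$ is always necessary, as one sees by pulling back the Fubini--Study metric by automorphisms.

In the K\"ahler case, Chen--Cheng also bound the entropy in terms of $\|\varphi\|_0=\sup_X|\varphi|$, using the convexity of the K-energy \cite{bb}. Remark 1 of \cite{shen} leaves open whether this holds in the Hermitian case, where no K-energy is known. Our second result shows that it holds in the setting of that paper.

\begin{thm}\label{energy}
If $\tw$ has constant Chern scalar curvature, then \eqref{concl} holds with $C$ depending only on $(X,\omega)$, $k$ and
\begin{enumerate}
\item[(a)] an upper bound for $\int_X|\varphi|\,\tw^n$, if $\omega$ satisfies \eqref{closed};
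\item[(b)] an upper bound for $\|\varphi\|_0$, if $n=2$ and $\omega$ is arbitrary.
\end{enumerate}
\end{thm}

The integral in (a) is controlled by $\|\varphi\|_0$, and also by the entropy, through Young's inequality and \eqref{tian} below. Both theorems extend to bounded curvature.

\begin{thm}\label{bounded}
In Theorems \ref{main} and \ref{energy}, replace the assumption that $\R(\tw)$ is constant by $|\R(\tw)|\le R_0$. Then for every $q<\infty$ we have $\tw\ge C^{-1}\omega$ and $\|\varphi\|_{W^{4,q}}\le C$, where $C$ depends on $q$, $R_0$ and the same data as before.
\end{thm}

The main difficulty is the second order estimate. The proofs in \cite{cc1,shen} pass through an $L^p$ bound for $\tr_\omega\tw$, obtained by integrating by parts against $\tw^n$. Without \eqref{closed}, this produces the form $\partial\bar\partial\tw^{n-1}$, whose terms are quadratic and cubic in $\tg^{-1}$. The available good term, $\tr_{\tw}\omega$, is only linear. We replace the $L^p$ bound by a maximum principle argument.

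Section 2 fixes notation and states the results we quote. In Section 3 we bound $F$ and $\varphi$. As in \cite{cc1} we use an auxiliary Monge--Amp\`ere equation, but we take it to be of Aubin--Yau type. Such equations were used by Berman \cite{berman} to approximate envelopes and by Darvas--Zhang \cite{dz} to study entropy.

In Section 4 we bound a H\"older seminorm of $F$ by a power of $\max_X\tr_\omega\tw$. We use the test quantity of \cite{cc1}, with Shen's modification for torsion.

In Section 5 we prove the key estimate, which bounds $\max_X\tr_\omega\tw$ by an \emph{arbitrarily small} power of that seminorm. It comes from maximizing a mean value difference of $\varphi$ over both points and radii. The weight $e^{-\alpha F}$ with $\alpha$ large is taken from \cite{cc1}. Letting the radius be the modulus of a holomorphic function is a device of Kiselman \cite{kiselman} and Demailly \cite{demailly}. Closely related are the recent second order estimates for Monge--Amp\`ere equations with H\"older right-hand side, due to Li--Wang--Zheng \cite{lwz} on compact K\"ahler manifolds and to Huang--Zhang \cite{hz} for the Dirichlet problem. What we need in addition is to allow torsion and to have the small exponent. Section 6 combines the estimates.

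\section{Preliminaries}

We write $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\overline{z^j}$ and $\omega_\psi=\omega+\ddb\psi$, and let $\psh(X,\omega)$ be the set of smooth $\psi$ with $\omega_\psi>0$. The Chern connection $\nabla$ has Christoffel symbols $\Gamma^k_{ij}=g^{k\bar p}\partial_ig_{j\bar p}$, torsion $T^k_{ij}=\Gamma^k_{ij}-\Gamma^k_{ji}$ and curvature
\[
R_{i\bar jk\bar\ell}=-\partial_i\partial_{\bar j}g_{k\bar\ell}+g^{p\bar q}\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar\ell}.
\]
The Chern--Ricci form has components $R_{i\bar j}=g^{k\bar\ell}R_{i\bar jk\bar\ell}=-\partial_i\partial_{\bar j}\log\det g$. A tilde denotes the corresponding object for $\tw$. Thus $\tD f=\tg^{i\bar j}f_{i\bar j}$ and $\tilde R_{i\bar j}=R_{i\bar j}-F_{i\bar j}$. For a function $f$,
\begin{equation}\label{comm}
\tilde\nabla_if_{p\bar j}=\tilde\nabla_pf_{i\bar j}-\tilde T^r_{ip}f_{r\bar j},\qquad
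\tilde\nabla_{\bar j}\tilde\nabla_if_p=\tilde\nabla_if_{p\bar j}+\tilde R_{i\bar jp}{}^rf_r.
\end{equation}
Put $S=\tr_{\tw}\omega$. Then $\tD\varphi=n-S$, and comparing eigenvalues gives
\begin{equation}\label{traces}
ne^{-F/n}\le S\le ne^{-F}(\tr_\omega\tw)^{n-1},\qquad \tr_\omega\tw\le ne^FS^{n-1}.
\end{equation}
Under \eqref{closed}, $\int_X\omega_\psi^n=\int_X\omega^n$ for all $\psi$; see \cite[Section 2]{shen}.

We use the following results. They hold on every compact Hermitian manifold.

\begin{enumerate}
\item[(A)] (Cherrier \cite{cherrier}.) For $\sigma>0$ and $G\in C^\infty(X)$ there is $\psi\in\psh(X,\omega)$ with $\omega_\psi^n=e^{\sigma\psi+G}\omega^n$.
\item[(B)] (Tian \cite{tian}; see \cite[Proposition 1]{shen}.) There are $\alpha_0,C>0$ such that, for all $\psi\in\psh(X,\omega)$,
\begin{equation}\label{tian}
\int_Xe^{-\alpha_0(\psi-\sup\psi)}\omega^n\le C.
\end{equation}
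In particular $\psi-\sup\psi$ is uniformly bounded in $L^1(\omega^n)$.
\item[(C)] (Guo--Phong \cite{gp}.) If $\psi\in\psh(X,\omega)$, $\omega_\psi^n=f\omega^n$ and $p>n$, then the oscillation of $\psi$ is bounded in terms of $(X,\omega)$, $p$ and an upper bound for $\int_Xf(1+\log^+f)^p\omega^n$. In particular it is bounded in terms of $\|f\|_{L^2}$; that case is due to Dinew--Ko\l odziej \cite{dk} and B\l ocki \cite{blocki}.
\item[(D)] (Guedj--Lu \cite{gl}.) For each $M$, the volume $\int_X\omega_\psi^n$ has a positive lower bound over all $\psi\in\psh(X,\omega)$ with oscillation at most $M$.
\item[(E)] (Tosatti--Wang--Weinkove--Yang \cite{twwy}.) If $\|\varphi\|_0$, $\tr_\omega\tw$ and $\|F\|_{C^\beta}$ are bounded for some $\beta\in(0,1)$, then $\|\varphi\|_{C^{2,\beta'}}$ is bounded, with $\beta'>0$ and the bound depending only on these data and $(X,\omega)$.
\end{enumerate}

Without \eqref{closed}, the value of a constant Chern scalar curvature is not determined by $\omega$ in advance. It is nevertheless bounded.

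\begin{lemma}\label{constant}
Suppose $-\lambda_0\omega\le\Ric(\omega)\le\lambda_0\omega$. If $\R(\tw)$ is constant, then $|\R(\tw)|\le n\lambda_0$.
\end{lemma}
\begin{proof}
By \eqref{eq}, $\tD(\pm F-\lambda_0\varphi)\ge\mp\R(\tw)-n\lambda_0$. Evaluate at a maximum point of $\pm F-\lambda_0\varphi$.
\end{proof}

So in all three theorems there is a controlled constant $K\ge1$ with
\begin{equation}\label{K}
|\R(\tw)|\le K,\qquad |\tD F|\le K(1+S).
\end{equation}

\section{$C^0$ bounds on $F$ and $\varphi$}

In this section we assume \eqref{K}, and constants may depend on $(X,\omega)$ and $K$. We prove the following.

\begin{prop}\label{c0}
Under the hypotheses of Theorem \ref{main}, \ref{energy} or \ref{bounded}, $\|F\|_0+\|\varphi\|_0$ is bounded in terms of the data listed there.
\end{prop}

Set $\lambda=K+1$ and $K_1=K+n\lambda$. Then
\begin{equation}\label{sub}
\tD(\pm F-\lambda\varphi)\ge S-K_1.
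\end{equation}
At a minimum point of $F+\lambda\varphi$ this gives $S\le K_1$, so by \eqref{traces},
\begin{equation}\label{lower}
F\ge-C(1+\|\varphi\|_0)\quad\text{on }X.
\end{equation}
We will use the next lemma once with each sign.

\begin{lemma}\label{aux}
For $\sigma>0$ and either choice of sign, there is $\psi\in\psh(X,\omega)$ with
\[
\omega_\psi^n=e^w\tw^n,\qquad w=\sigma(\psi-\varphi)\pm F-\lambda\varphi,
\]
and it satisfies $w\le K_1/\sigma$.
\end{lemma}
\begin{proof}
Existence is (A). By \eqref{sub} and the arithmetic-geometric mean inequality,
\[
\tD w\ge\sigma(\tr_{\tw}\omega_\psi-n)-K_1\ge\sigma n(e^{w/n}-1)-K_1\ge\sigma w-K_1.
\]
Now apply the maximum principle.
\end{proof}

\begin{lemma}\label{high}
Let $\Lambda=e^{2K_1/\alpha_0}$. Suppose that $v>0$ and $s\in\mathbb R$ satisfy:
\begin{enumerate}
\item[(i)] $\int_X\omega_\psi^n\ge v$ for every $\psi\in\psh(X,\omega)$ with $\omega_\psi^n\le\Lambda\tw^n$;
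\item[(ii)] $\int_{\{F>s\}}\tw^n\le v/(4\Lambda)$.
\end{enumerate}
Then $\|F\|_0+\|\varphi\|_0\le C$, where $C$ depends also on $v$ and $s$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{aux} with the plus sign and $\sigma=\alpha_0/2$, so that $e^w\le\Lambda$. For $t>0$, split $X$ into the sets $\{F>s\}$, $\{F\le s,\ \varphi<-t\}$ and $\{F\le s,\ \varphi\ge-t\}$. This gives
\[
v\le\int_Xe^w\tw^n\le\frac v4+\Lambda e^s\int_{\{\varphi<-t\}}\omega^n+e^{\sigma\sup\psi+2s+(\sigma+\lambda)t}\int_X\omega^n.
\]
By (B) we can fix a controlled $t$ for which the middle term is at most $v/4$. Hence $\sup\psi\ge-C$. Since $\varphi\le0$,
\begin{equation}\label{Fpsi}
F=w-\sigma\psi+(\sigma+\lambda)\varphi\le C-\sigma(\psi-\sup\psi).
\end{equation}
By \eqref{tian}, $e^F$ is bounded in $L^2(\omega^n)$. So is the density of $\omega_\psi^n\le\Lambda\tw^n$. Thus (C) bounds the oscillations of $\varphi$ and $\psi$, and \eqref{Fpsi} and \eqref{lower} bound $F$.
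\end{proof}

\begin{proof}[Proof of Proposition \ref{c0}]
Suppose first that $\Ent_p(\tw,\omega)\le E$. Then $\int_{\{F>s\}}\tw^n\le Es^{-p}$ for $s>0$, so it is enough to find a controlled $v$ satisfying (i). If $v_-(\omega)>0$, take $v=v_-(\omega)$. If $p>n$, then by (C) every $\psi$ as in (i) has oscillation bounded in terms of $E$, and (D) provides $v$.

In the two cases of Theorem \ref{energy} we have $v_-(\omega)>0$, as recalled in the introduction. So it is enough to verify (ii) with $v=v_-(\omega)$. For $n=2$, Stokes' theorem gives
\begin{equation}\label{surface}
\int_X\omega_\psi^2=\int_X\omega^2+2\int_X\psi\,\ddb\omega.
\end{equation}
Therefore, in both cases, the volumes $\int_X\omega_\psi^n$ are uniformly bounded above.

Apply Lemma \ref{aux} with the minus sign and $\sigma\ge1$. Then
\[
\omega_\psi^n=e^{\sigma\psi-(\sigma+\lambda)\varphi}\omega^n\ge e^{\sigma\psi}\omega^n.
\]
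Jensen's inequality and (B) give $\sup\psi\le C_1$, with $C_1$ independent of $\sigma$. Consequently $w\le-1$ on the set
\[
Z=\{F\ge(\sigma+\lambda)|\varphi|+\sigma C_1+1\},
\]
while $w\le K_1/\sigma$ everywhere. Integrating $\omega_\psi^n=e^w\tw^n$, we obtain
\begin{equation}\label{Z}
\frac12\int_Z\tw^n\le\frac C\sigma+\int_X\tw^n-\int_X\omega_\psi^n.
\end{equation}

In case (a) the last two terms cancel. In case (b), allow constants to depend on the bound for $\|\varphi\|_0$. At a minimum point of $\psi-\varphi$ we have $\omega_\psi\ge\tw$, so $w\ge0$ there. Together with \eqref{lower} and the upper bound on $w$, this gives
\[
-C\le\sigma(\psi-\varphi)\le F+K_1\quad\text{on }X.
\]
As $\int_Xe^F\omega^2\le C$, it follows that $\|\psi-\varphi\|_{L^1}\le C/\sigma$. By \eqref{surface}, the right side of \eqref{Z} is again at most $C/\sigma$.

In both cases $\int_{\{|\varphi|>\sigma\}}\tw^n\le C/\sigma$ by hypothesis. With $s=(\sigma+\lambda)\sigma+\sigma C_1+1$ we conclude that $\int_{\{F>s\}}\tw^n\le C/\sigma$. Taking $\sigma$ large gives (ii).
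\end{proof}

\section{Gradient bound on $F$ in terms of the trace}

Let $M=1+\max_X\tr_\omega\tw$, and let $d$ be the distance function of $\omega$. In this section we are free to lose powers of $M$, so torsion is harmless.

\begin{prop}\label{holder}
Suppose $\|F\|_0\le K$ and $|\R(\tw)|\le K$. There are $\nu\ge1$ depending only on $n$, and $C$ depending only on $(X,\omega)$ and $K$, such that
\[
|F(x)-F(y)|\le CM^\nu d(x,y)^{1/2}\qquad\text{for all }x,y\in X.
\]
\end{prop}
\begin{proof}
We write $c,C$ for positive constants depending on $(X,\omega)$ and $K$, and $P$ for any quantity of the form $CM^\nu$ with $\nu=\nu(n)$. These may change from line to line. By \eqref{traces} and \eqref{eq}, $P^{-1}\omega\le\tw\le M\omega$ and $|\tD F|\le P$. Set
\[
G=|\partial F|^2_{\tw},\qquad h=|\partial\bar\partial F|_{\tw},\qquad \Theta=|\nabla\tg|_\omega.
\]
Since $\tg-g$ is a complex Hessian, in a fixed finite atlas we have
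\[
\partial_i\tg_{k\bar\ell}-\partial_k\tg_{i\bar\ell}=O(1),\qquad
\partial_i\partial_{\bar j}\tg_{k\bar\ell}-\partial_k\partial_{\bar\ell}\tg_{i\bar j}=O(1).
\]
Hence $\tilde T=O(P)$ and $\tilde R_{i\bar jk\bar\ell}-\tilde R_{k\bar\ell i\bar j}=O(P(1+\Theta))$. Taking a trace,
\begin{equation}\label{ric2}
\tg^{i\bar j}\tilde R_{i\bar jk\bar\ell}=-F_{k\bar\ell}+O(P(1+\Theta)).
\end{equation}
The same two relations give
\begin{equation}\label{lap-trace}
\begin{split}
\tD\tr_\omega\tw&=g^{k\bar\ell}F_{k\bar\ell}+g^{k\bar\ell}\tg^{i\bar j}\tg^{p\bar q}\partial_k\tg_{i\bar q}\,\partial_{\bar\ell}\tg_{p\bar j}+O(P(1+\Theta))\\
&\ge cM^{-2}\Theta^2-P(1+h).
\end{split}
\end{equation}

We now work in a $\tg$-unitary frame and write $F_{pi}=\tilde\nabla_i\tilde\nabla_pF$. By \eqref{eq}, $\partial\tD F=-\partial\R(\tw)+O(P(1+\Theta))$. Put $I=2\Rea\langle\partial\R(\tw),\partial F\rangle_{\tw}$. Then \eqref{comm} and \eqref{ric2} yield
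\[
\tD G\ge\sum_{p,i}|F_{pi}|^2+h^2-F_{i\bar p}F_pF_{\bar i}-I-\mathcal E,\qquad
\mathcal E=P\big(h\sqrt G+(1+\Theta)(1+G)\big).
\]
Following \cite{cc1,shen}, take $A(F)=\frac12F+\frac14e^{F-K}$. Then $q:=A''=A'-\frac12$ satisfies $c\le q\le\frac14$. Using $G_i=F_{pi}F_{\bar p}+F_pF_{i\bar p}$ and completing a square, we get
\[
e^{-A}\tD(e^AG)\ge\sum_{p,i}|F_{pi}+A'F_pF_i|^2+h^2+2qF_{i\bar p}F_pF_{\bar i}+qG^2-I-\mathcal E.
\]
Since $2qhG\le\frac12h^2+\frac12qG^2$, Young's inequality gives
\[
\tD(e^AG)\ge c(h^2+G^2)-P(1+\Theta^2)-e^AI.
\]
Let $W=1+e^AG+B\tr_\omega\tw$, where $B$ is a constant of size $P$, large enough that \eqref{lap-trace} absorbs the term $P\Theta^2$. The resulting term $Ph$ is absorbed by $ch^2$, and $G^2\ge cW^2-P$. Therefore
\begin{equation}\label{W}
\tD W\ge cW^2-P-e^AI.
\end{equation}
If $\R(\tw)$ is constant, then $I=0$ and the maximum principle gives $W\le P$, which proves the proposition.

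In general we multiply \eqref{W} by $W^m$, with $m=2n$, and integrate against $\tw^n$. Because $d\tw=d\omega$, both $\partial\tw^{n-1}$ and $\partial\bar\partial\tw^{n-1}$ are $O(P)$. Applying Stokes' theorem to $\ddb W^{m+1}\wedge\tw^{n-1}$ gives
\[
\int_XW^m\tD W\,\tw^n\le-m\int_XW^{m-1}|\partial W|^2_{\tw}\,\tw^n+P\int_XW^{m+1}\tw^n.
\]
Moving the derivative off $\R(\tw)$, and using $G\le CW$ and $W\ge1$, gives
\begin{align*}
\Big|\int_XW^me^AI\,\tw^n\Big|&\le C\int_X\Big(W^{m-1}|\partial W|_{\tw}\sqrt G+W^m\big(G+|\tD F|+P\sqrt G\big)\Big)\tw^n\\
&\le m\int_XW^{m-1}|\partial W|^2_{\tw}\,\tw^n+P\int_XW^{m+1}\tw^n.
\end{align*}
Thus $\int_XW^{m+2}\tw^n\le P\int_XW^{m+1}\tw^n$, and H\"older's inequality gives $\|W\|_{L^{m+2}}\le P$. In particular $\|dF\|_{L^{4n}(X,\omega)}\le P$. The proposition follows from Morrey's inequality.
\end{proof}

\section{Bound on the trace in terms of a H\"older seminorm of $F$}

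We come to the key estimate. Its proof never integrates over $X$.

\begin{prop}\label{key}
Let $K,L\ge1$ and $\beta,\varepsilon\in(0,1]$. Suppose that
\[
\|\varphi\|_0+\|F\|_0\le K,\qquad \tD F\le K(1+S),\qquad |F(x)-F(y)|\le\big(L\,d(x,y)\big)^\beta
\]
on $X$. Then $\tr_\omega\tw\le C'L^\varepsilon$, where $C'$ depends only on $(X,\omega)$, $K$, $\beta$ and $\varepsilon$.
\end{prop}

We will maximize a weighted mean value difference of the potential. The weight in $F$ prevents $F$ from dropping much near the maximum point. The second derivative test then forces the trace to be almost constant on a ball. The weight in the radius makes this impossible unless the maximum is bounded.

\begin{proof}
In this proof $C$, $C_*$ and $C_0$ depend only on $(X,\omega)$. The constant $C'$ may also depend on $K,\beta,\varepsilon$, but not on $L$.

\medskip\noindent\emph{Step 1: the test function.}
Fix finitely many holomorphic charts $z_j$, each with image containing $\{|z|\le2\}$, such that the sets $\{|z_j|<\frac14\}$ cover $X$. In each chart put
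\[
u=\varphi+K_0|z|^2,\qquad \tau=\sum_iu_{i\bar i}.
\]
Here $K_0$ is large, depends only on $\omega$, and ensures $(u_{i\bar k})\ge(\tg_{i\bar k}+\delta_{ik})$. Thus $u$ is plurisubharmonic, $\tau\ge n$, and $\tau$ is comparable to $1+\tr_\omega\tw$.

Let $\fint$ denote the average over $\zeta$ in the unit ball of $\mathbb C^n$. For $|x|\le1$ and $0\le r\le1$, define
\[
D(x,r)=\fint u(x+r\zeta)-u(x),\qquad a(x,r)=\fint(1-|\zeta|^2)\,\tau(x+r\zeta).
\]
The divergence theorem gives $\partial_rD=2ra$. Hence
\begin{equation}\label{N}
N(x,r):=\frac{D(x,r)}{r^2}=\int_0^12s\,a(x,sr)\,ds
\end{equation}
is smooth up to $r=0$. We have $N\ge\frac12$ and $N(x,0)=a(x,0)=\tau(x)/(n+1)$. A subscript indicates the chart when needed.

There is a constant $\kappa\ge1$, depending only on the atlas, with the following property. If $r$ is small, $|z_j(x)|\le1$, $y$ lies in the ball $B_r(x)$ of the $j$th chart, and $|z_l(y)|\le1$, then
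\begin{equation}\label{compare}
a_j(x,r)\le CN_l(y,\kappa r).
\end{equation}
Indeed, choose $\kappa$ so that $B_r(x)$ lies in the ball of radius $\kappa r/4$ about $y$ in the $l$th chart. Then use the range $\frac12\le s\le1$ in \eqref{N}, together with the comparability of $\tau_j$ and $\tau_l$.

Let $\gamma=\beta/(4n+2)$. For a constant $Q\ge1$, set
\[
m(r)=\big(r^\gamma+(QL)^{-\gamma}\big)^{-\varepsilon/\gamma},\qquad
\varepsilon_r=-\frac{rm'(r)}{m(r)}=\varepsilon\,\frac{(QLr)^\gamma}{1+(QLr)^\gamma}.
\]
Then $m$ is decreasing, $m(0)=(QL)^\varepsilon$, and $m\ge2^{-\varepsilon/\gamma}$ on $[0,1]$. Also $\varepsilon_r$ is increasing in $r$ and at most $1$. Our test function is
\[
\Psi_j(x,r)=\log N_j(x,r)-\log m(r)-\phi_j(x),\qquad \phi_j=\alpha F+\lambda\varphi+A_0|z_j|^2.
\]
We choose $A_0$ depending on $(X,\omega)$, then $\alpha\ge1$ and $Q$, then $\lambda>0$, and finally a small radius $\delta_1$. None of them depends on $L$.

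Let the maximum of $\Psi_j(x,r)$ over all $j$, $|x|\le1$ and $r\in[0,1]$ be attained at $(j,x_0,\delta)$. From now on we work in the $j$th chart, and $D,N,a,S$ without arguments denote the values at this point. It suffices to show that
\begin{equation}\label{goal}
N\le C'.
\end{equation}
For then $\Psi\le C'$ everywhere, and setting $r=0$ gives $\tau\le C'(QL)^\varepsilon$.

Since $\varepsilon_r/r\to\infty$ as $r\to0$, we have $\delta>0$. If $\delta\ge\delta_1$, then \eqref{goal} follows from the bound on $\varphi$. So assume $0<\delta<\delta_1$. Maximality in the radius gives
\begin{equation}\label{radial}
a=\big(1-\tfrac12\varepsilon_\delta\big)N,\qquad N(x_0,t\delta)\le\frac{m(t\delta)}{m(\delta)}N\le\frac Nt\quad(0<t<1).
\end{equation}
In particular $N\le2a$. Now compare $\Psi_j(x_0,\delta)$ with $\Psi_l(y,\kappa\delta)$. By \eqref{compare} and the monotonicity of $m$,
\begin{equation}\label{phi}
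\phi_l(y)\ge\phi_j(x_0)-C_*\qquad\text{if }y\in B_\delta(x_0)\text{ and }|z_l(y)|\le1.
\end{equation}
Fix $A_0=16C_*$. Taking $y=x_0$ and a chart with $|z_l(x_0)|<\frac14$, we find $|x_0|^2\le\frac18$. So the maximum is interior.

\medskip\noindent\emph{Step 2: the determinant is almost minimal at $x_0$.}
Let $u^*(r)=\sup_{B_r(x_0)}u$. Both $u^*(r)$ and $D(x_0,r)$ are convex functions of $\log r$, bounded by $CK$ for $r\le1$. Therefore
\begin{equation}\label{Dsmall}
u^*(3\delta)-u^*(\delta)\le\frac{CK}{|\log\delta|},\qquad
D\le2\delta^2a=\delta\,\partial_rD\le\frac{CK}{|\log\delta|}.
\end{equation}
Choose $y_0\in\overline{B_\delta(x_0)}$ with $u(y_0)=u^*(\delta)$. The function $u^*(3\delta)-u$ is nonnegative and superharmonic on $B_{2\delta}(y_0)\supset B_\delta(x_0)$. The mean value inequality gives
\[
u^*(3\delta)-u^*(\delta)\ge4^{-n}\big(u^*(3\delta)-u(x_0)-D\big).
\]
Hence $\varphi(y)-\varphi(x_0)\le CK/|\log\delta|$ on $B_\delta(x_0)$. For $\delta_1$ small this is at most $1/\lambda$. Then \eqref{phi} with $l=j$ gives $F(y)-F(x_0)\ge-C/\alpha$ on $B_\delta(x_0)$.

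Set
\[
\eta=\min\{\alpha^{-1},(L\delta)^\beta\},
\]
and require $\delta_1\le1/\alpha$, so that $\delta\le\eta$. Combining the last estimate with the H\"older bound on $F$, we get
\begin{equation}\label{det}
\log\det\tg(y)-\log\det\tg(x_0)\ge-C\eta\qquad\text{for }y\in B_\delta(x_0).
\end{equation}

\medskip\noindent\emph{Step 3: the second derivative test.}
Let $\mu(s)=2s+\log m(e^s)$, so that $\mu'\ge1$ and $\mu''\le0$. With $\Psi_0=\Psi_j(x_0,\delta)$ we have
\begin{equation}\label{touch}
D(x,r)\le\exp\big(\Psi_0+\mu(\log r)+\phi_j(x)\big),
\end{equation}
with equality at $(x_0,\delta)$. Choose a complex linear form $\ell$ with $\mu'(\log\delta)\Rea\ell=-d\phi_j(x_0)$, and substitute
\[
r=|w(x)|,\qquad w(x)=\delta e^{\ell(x-x_0)}.
\]
The exponent in \eqref{touch} then has zero gradient at $x_0$. Since $\mu''\le0$, the complex Hessian of the right side at $x_0$ is at most $D\,\ddb\phi_j$.

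The left side of \eqref{touch} becomes
\[
\fint\varphi\big(x+w(x)\zeta\big)-\varphi(x)+\tfrac n{n+1}K_0|w(x)|^2.
\]
Put $b=\delta\ell$ and $y=x_0+\delta\zeta$. The holomorphic map $x\mapsto x+w(x)\zeta$ has differential $J\xi=\xi+b(\xi)\zeta$ at $x_0$, and $\det J=1+b(\zeta)$. Thus the complex Hessian of the left side, evaluated on a vector $\xi$, is
\[
\fint\big(|J\xi|^2_{\tg(y)}-|J\xi|^2_{g(y)}\big)-|\xi|^2_{\tg(x_0)}+|\xi|^2_{g(x_0)}+\tfrac n{n+1}K_0|b(\xi)|^2.
\]
Terms linear in $\zeta$ average to zero. So Taylor expansion of the fixed metric $g$ gives
\[
\fint|J\xi|^2_{g(y)}-|\xi|^2_{g(x_0)}\le C\big(\delta^2|\xi|^2+|b(\xi)|^2\big),
\]
with $C$ independent of $K_0$. We take $K_0\ge2C$. Since $\delta^2\le2D$, comparing Hessians in \eqref{touch} yields
\begin{equation}\label{hess}
\fint|J\xi|^2_{\tg(y)}-|\xi|^2_{\tg(x_0)}\le D\big((\phi_j)_{i\bar k}\xi^i\overline{\xi^k}+C|\xi|^2\big).
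\end{equation}

Let $H=H(\zeta)\ge0$ be the matrix of the form $\xi\mapsto|J\xi|^2_{\tg(y)}$ in a $\tg(x_0)$-unitary basis. Taking the trace of \eqref{hess} with respect to $\tg(x_0)$,
\[
\fint(\tr H-n)\le D\big(\alpha K(1+S)+\lambda(n-S)+CS\big).
\]
Fix $\lambda=\alpha K+C+1$ and put $K_2=\alpha K+n\lambda$. Then
\begin{equation}\label{trH}
\fint(\tr H-n)\le D(K_2-S).
\end{equation}

\medskip\noindent\emph{Step 4: the trace is almost constant on $B_\delta(x_0)$.}
Let $\rho=\eta+D\max(K_2-S,0)$. By \eqref{Dsmall}, we can make $\rho$ smaller than any given constant by taking $\alpha$ large and then $\delta_1$ small. By \eqref{det},
\begin{equation}\label{detH}
\log\det H\ge\log|1+b(\zeta)|^2-C\eta.
\end{equation}
Plurisubharmonicity gives $\fint\log|1+b(\zeta)|^2\ge0$. So \eqref{trH} and \eqref{detH} imply
\[
\fint(\tr H-n-\log\det H)\le C\rho.
\]
For $t>0$ and $q=t-1-\log t$ we have $|t-1|\le C(q+\sqrt q)$. Applying this to the eigenvalues of $H$, we obtain
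\begin{equation}\label{H}
\fint\|H-\mathrm{Id}\|\le C\sqrt\rho.
\end{equation}
Also, \eqref{detH} gives $\log|1+b(\zeta)|^2\le n\|H-\mathrm{Id}\|+C\eta$. Average this over the fixed fraction of the ball where $\Rea b(\zeta)\ge|b|/2$. We conclude that $|b|\le C\sqrt\rho\le\frac12$.

Write $\tau_0=\sum_i\tg_{i\bar i}$. The Euclidean trace of the form $\xi\mapsto|J\xi|^2_{\tg(y)}$ differs from $\tau_0(x_0)$ by at most $\|H-\mathrm{Id}\|\,\tau_0(x_0)$. Since $\|J-\mathrm{Id}\|\le|b|$, this trace also lies between $(1-|b|)^2\tau_0(y)$ and $(1+|b|)^2\tau_0(y)$. Therefore
\[
|\tau_0(y)-\tau_0(x_0)|\le C\big(\|H-\mathrm{Id}\|+|b|\big)\tau_0(x_0).
\]
The function $\tau-\tau_0=nK_0-\sum_ig_{i\bar i}$ varies by at most $C\delta\le C\rho$ on $B_\delta(x_0)$. Writing $a_0=a(x_0,0)$ and using \eqref{H}, we arrive at
\[
\fint|\tau(x_0+\delta\zeta)-\tau(x_0)|\le\theta a_0,\qquad \theta=C\sqrt\rho<1.
\]
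Restricting to smaller balls, it follows that
\begin{equation}\label{aclose}
|a(x_0,s\delta)-a_0|\le\theta s^{-2n}a_0\qquad(0<s\le1).
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
If $S\le K_2$, then $a_0\le C'$ by \eqref{traces}. Hence $N\le2a\le4a_0\le C'$, which is \eqref{goal}.

Suppose instead that $S>K_2$, so that $\rho=\eta$. Put $t=\theta^{1/(2n+1)}$. By \eqref{N}, \eqref{radial} and \eqref{aclose},
\[
N=t^2N(x_0,t\delta)+\int_t^12s\,a(x_0,s\delta)\,ds\le tN+(1+t)a_0.
\]
On the other hand, $(1-\frac12\varepsilon_\delta)N=a\ge(1-t)a_0$. Thus
\[
1-\tfrac12\varepsilon_\delta\ge\frac{(1-t)^2}{1+t}\ge1-3t,
\]
and so
\[
\varepsilon_\delta\le6t\le C_0\,\eta^{1/(4n+2)}=C_0\min\big\{\alpha^{-1/(4n+2)},(L\delta)^\gamma\big\}.
\]
But the definition of $\varepsilon_\delta$ gives $\varepsilon_\delta\ge\frac\varepsilon2\min\{1,(QL\delta)^\gamma\}$. Since $C_0$ depends only on $(X,\omega)$, we may choose $\alpha$ and $Q$ at the outset so that $\alpha^{1/(4n+2)}$ and $Q^\gamma$ both exceed $2C_0/\varepsilon$. The two bounds on $\varepsilon_\delta$ are then incompatible. So this case does not occur, and \eqref{goal} is proved.
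\end{proof}

\begin{remark}
The hypothesis on $\tD F$ was needed only to accommodate the weight $\alpha F$. Without it, take $\alpha=0$ and $\eta=(L\delta)^\beta$, and let $\delta_1$ depend on $L$. The same proof then bounds $\tr_\omega\tw$ in terms of $\|F\|_{C^\beta}$ on every compact Hermitian manifold. In the K\"ahler case this is contained in \cite{lwz}. Earlier estimates assumed $F\in W^{1,q}$ with $q>2n$: see Chen--He \cite{ch} for K\"ahler manifolds and Chu \cite{chu} for a restricted class of Hermitian ones.
\end{remark}

\section{$L^\infty$ bound on the trace and higher order estimates}

\begin{proof}[Proof of Theorems \ref{main}, \ref{energy} and \ref{bounded}]
By Lemma \ref{constant} or by hypothesis, \eqref{K} holds. By Proposition \ref{c0}, we may enlarge $K$ so that $\|\varphi\|_0+\|F\|_0\le K$.

Let $M=1+\max_X\tr_\omega\tw$. Proposition \ref{holder} shows that the hypotheses of Proposition \ref{key} hold with $\beta=\frac12$ and $L=CM^{2\nu}$. Taking $\varepsilon=1/(4\nu)$, we obtain
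\[
M\le CM^{1/2}.
\]
Hence $M\le C$, and \eqref{traces} gives $C^{-1}\omega\le\tw\le C\omega$.

Proposition \ref{holder} now bounds $F$ in $C^{1/2}$, and (E) bounds $\varphi$ in $C^{2,\beta'}$. So \eqref{eq} is a uniformly elliptic linear equation for $F$, with H\"older coefficients and bounded right-hand side. It follows that $F$ is bounded in $W^{2,q}$ for every $q<\infty$. Differentiating $\tw^n=e^F\omega^n$ once, and then a second time, bounds $\varphi$ in $C^{3,\beta'}$ and then in $W^{4,q}$. This proves Theorem \ref{bounded}.

If $\R(\tw)$ is constant, we apply the Schauder estimates alternately to \eqref{eq} and to the differentiated Monge--Amp\`ere equation. This bounds $\varphi$ in $C^k$ for every $k$, and proves Theorems \ref{main} and \ref{energy}.
\end{proof}

\end{document}
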